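\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\hol}{\operatorname{hol}}

\begin{document}

\title[Local parameterization of spacetimes with collisions]{A direct proof of the local parameterization\\ of AdS spacetimes with colliding particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot, Bonsante and Schlenker showed that a globally hyperbolic AdS 3-manifold with colliding massive particles is locally parameterized by a finite family of pairs of hyperbolic cone surfaces. We give a more direct proof. The developing map is multiplied on the left and on the right by two matrix-valued functions, obtained by averaging with a partition of unity. This one formula deforms the spacetime, all its collisions and all the surfaces at once. Uniqueness is proved by flowing towards the fixed points of the holonomy.
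\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{AdS geometry}

The space $AdS_3$ is the group $SL(2,\R)$, with the Lorentz metric induced by the quadratic form $-\det$ on $2\times2$ matrices. We mostly use its quotient $G=PSL(2,\R)$, the group of orientation-preserving isometries of $\HH^2$. The group $G\times G$ acts on $G$ by $(a,b)x=axb^{-1}$, so the holonomy of an AdS manifold is a pair $\rho=(\rho^l,\rho^r)$. It fixes a point $P$ exactly when $\rho^l=P\rho^rP^{-1}$. The time-like geodesics are the sets $\{x \mid xy_r=y_l\}$, with $(y_l,y_r)\in\HH^2\times\HH^2$.

\subsection{Spacetimes and pairs of hyperbolic metrics}

Mess \cite{mess} classified the maximal globally hyperbolic AdS spacetimes with a closed Cauchy surface of genus at least $2$ by pairs of hyperbolic metrics. Bonsante and Schlenker \cite{cone}, building on \cite{minsurf}, allowed particles of cone angle less than $\pi$. Particles with larger angles can collide, and the two metrics then change at each collision. The main theorem of Barbot, Bonsante and Schlenker \cite[Theorem 8.5]{bbs}, published in revised form in \cite{bbs2}, says that the resulting family of pairs locally parameterizes the spacetime. We reprove it as Theorem \ref{tm:main}, for every genus and all angles in $(0,2\pi)$.

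\subsection{Deforming everything at once}

The proof in \cite{bbs} realizes a nearby holonomy piece by piece. The Ehresmann--Thurston theorem is applied to the link of a collision, to the complement of the singular locus and to the overlaps. The pieces are glued, and further collisions are added by induction, through auxiliary maximal spacetimes. The surfaces are deformed separately.

We also go through the holonomy, but replace this construction by a formula. If $\dev$ develops the spacetime and $f_l,f_r$ develop the two metrics on a slice, we set
$$ \dev_\rho=a\,\dev\,b^{-1}~,\qquad f_{l,\rho}=af_l~,\qquad f_{r,\rho}=bf_r~. $$
The conditions on $a$ and $b$ which preserve the particles and the collisions are \emph{linear} in these matrices. They can therefore be solved locally and averaged (section 4). No deformation theorem for geometric structures is needed, and the collisions are all treated together.

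Sections 5 and 6 show that the holonomy locally determines the surfaces and the spacetime. Most of their length goes to three points left implicit in \cite{bbs}. The holonomies of consecutive slices must glue in only one way. One sequence of slices must determine all the others. Finally, closeness of spacetimes is only assumed away from the singular locus.

\subsection{Earlier work}

The setting, recalled in sections 2 and 3, and the reduction to the holonomy are due to \cite{bbs,bbs2}. Patching developing maps with a partition of unity is a classical way to prove the Ehresmann--Thurston theorem, see \cite{ceg} and the account in \cite{goldman}. Deforming a singular graph through its links, lengths and twists is familiar for hyperbolic cone-manifolds, see \cite{mw}. Lemma \ref{lm:link} is close to \cite[Lemma 6.2]{bbs}, and Lemma \ref{lm:surface} is contained in \cite{mondello}; both are proved here.

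We quote two general facts from causality theory: the existence of time functions, and that of maximal extensions in the absence of collisions. The second is needed even to state the theorem.

\section{Spacetimes with collisions}

\subsection{Particles and collisions}

Let $M=\Sigma\times\R$, where $\Sigma$ is a closed oriented surface of genus $g$. Fix a finite oriented graph $T$, properly embedded in $M$, with vertices of valence at least $3$. Fix an angle $\theta_e=2\pi-\kappa_e\in(0,2\pi)$ for each edge $e$. For $E\subset M$ write $E^*=E\setminus T$. A {\bf spacetime} is a time-oriented AdS metric on $M^*$ with the following properties.
\begin{itemize}
\item Each edge, or {\bf particle}, is future-directed and is locally the axis $r=0$ of the model
$$ \cP_\theta:\quad -\cosh^2r\,dt^2+dr^2+\sinh^2r\,d\varphi^2~,\qquad\varphi\in\R/\theta\mathbb Z~,\quad \theta=\theta_e~. $$
\item Each vertex, or {\bf collision}, has a neighborhood which is a cone of geodesic rays. These rays form a sphere, the {\bf link}. The time-like rays form two complete hyperbolic disks, with cone points at the incoming and at the outgoing edges. The other rays form a closed annulus, whose interior is modeled on the de Sitter plane.
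\item There is a {\bf slice}: a closed space-like surface, containing no collision, which every inextendible causal curve meets exactly once. Causal curves may run along $T$.
\end{itemize}
A point of an edge also has a link, with one cone point in each disk.

\subsection{Links}

The universal cover $\tilde G$ acts on the universal cover $\R$ of $\partial\HH^2$. A \emph{rotation of angle $\alpha$} in $\tilde G$ is a conjugate of the translation by $\alpha$. Let $z$ be the translation by $2\pi$.

Consider a compact oriented hyperbolic cone surface of genus $g'$ with connected boundary, and standard generators of the fundamental group of its regular part. Lift their holonomies to $\tilde G$, the $i$-th meridian being lifted to a rotation $m_i$ of angle $-\kappa_i$. Comparison with a nowhere vanishing vector field shows that the tangent frame of the boundary has holonomy
\begin{equation}\label{eq:euler}
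z^{1-2g'}\,[\gamma_1,\gamma'_1]\cdots[\gamma_{g'},\gamma'_{g'}]\,m_1\cdots m_N~.
\end{equation}

\begin{lemma}\label{lm:link}
Let $x\in T$. Both disks of its link contain cone points. For either disk, $c=m_1\cdots m_N$ is a rotation of angle $\alpha-2\pi$, with $0<\alpha\leq2\pi-\sum\kappa_i$. Outside the cones over two compact disks $D_-,D_+$ of time-like rays, bounded by round circles, a neighborhood of $x$ is isometric to the corresponding part of $\cP_\alpha$.
\end{lemma}

\begin{proof}
The universal cover of the de Sitter plane, with its boundary, is the strip $\{u\leq v\leq u+2\pi\}$, and $u$ or $v$ is constant on each null line. The annulus of the link has no closed null line, since a rescaled copy of its interior lies in $M$. By Poincar\'e--Bendixson, all its null lines join the two boundary circles. Going up one null line and down the other shows that the interval onto which a boundary circle develops is invariant under $z^{\pm1}$, hence is $\R$. So the annulus is the quotient of the whole strip by its holonomy. By (\ref{eq:euler}) this holonomy is $zc$, which therefore moves every point of $\R$ forward.

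Take a disk which has cone points. Each $m_i$ moves every point backward, so $c_j=m_1\cdots m_j$ satisfies $u-2\pi<c(u)\leq c_j(u)<u$. Thus $c_j$ is a rotation with angle in $(-2\pi,0)$. Suppose that two rotations, with centers at distance $d$, and their product have angles $-\kappa,-\kappa',-\kappa''$ in this range. Taking traces,
$$ \cos\tfrac{\kappa''}2=\cos\tfrac\kappa2\cos\tfrac{\kappa'}2-\sin\tfrac\kappa2\sin\tfrac{\kappa'}2\cosh d~. $$
As $d$ decreases to $0$ the right side increases within $(-1,1)$, so $\kappa''$ decreases to $\kappa+\kappa'$. This gives the bound on $\alpha$. Since $\alpha<2\pi$, the other disk also has cone points. The closed annulus, and hence a neighborhood of it in the link, is the same as in $\cP_\alpha$.
\end{proof}

\subsection{Time functions}

A closed cone structure on a manifold is a field of non-empty sharp convex cones whose union is closed among non-zero tangent vectors. By \cite[Theorem 2.45]{minguzzi} (see also \cite{bs}), if it has a Cauchy hypersurface then the manifold is a smooth product with $\R$, whose projection $\tau$ satisfies
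\begin{equation}\label{eq:steep}
d\tau(v)\geq|v|
\end{equation}
on the cones, for a complete Riemannian norm. We call $\tau$ a {\bf time function}.

To apply this we need charts along $T$. On an edge we use $(re^{2\pi i\varphi/\theta},t)$. At a collision, start from the Minkowski time in exponential coordinates of $\cP_\alpha$. On time-like rays it equals $\pm s\cosh R$, where $s$ is proper time and $R$ is the radial coordinate on the link. Replace $\log\cosh R$, near $D_\pm$, by a function which is constant on a neighborhood of $D_\pm$ and still has slope less than $1$. This gives a homogeneous function on the whole cone, which we take as the last coordinate of a chart commuting with dilations.

In all these charts the metric and its inverse are locally bounded, and the last coordinate has uniformly time-like gradient. At points of $T$, take the convex hull of the limits of the future cones. This is a closed cone structure with the same causal curves, so every spacetime has a time function.

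The edges are transverse to its levels. Hence $(M,T)$ is a product over any interval of time without collisions, and $M^*$ is the interior of a compact manifold. A {\bf world line} is an inextendible oriented path in $T$. It meets each level once, and every point of $T$ lies on a world line.

\subsection{Maximal spacetimes and their holonomy}

A spacetime without collisions has a maximal globally hyperbolic extension without collisions, unique up to isometry \cite[Proposition 6.24]{bbs1}. An {\bf $m$-spacetime} is a spacetime which coincides with such an extension in the past of a slice preceding all the collisions, and in the future of a slice following them. We call the compact region between two such slices a {\bf slab}. By definition, a slab extends to a unique $m$-spacetime.

Let $\Omega=\Omega(g,T,\theta)$ be the set of $m$-spacetimes, modulo the homeomorphisms of $(M,T)$ which restrict to diffeomorphisms of $M^*$ isotopic to the identity. As in \cite{bbs}, its topology is that of smooth convergence on compact subsets of $M^*$.

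Let $\cR$ be the space of representations $\pi_1(M^*)\to G\times G$ which send each meridian of an edge $e$ to a pair of rotations of angle $\theta_e$, and for which the group of each punctured link fixes a point of $G$. Let $\overline\cR$ be its quotient by conjugation. The holonomy is a continuous map $\hol:\Omega\to\overline\cR$.

\begin{lemma}\label{lm:conj}
Let $\sigma$ be a representation in $G$ with non-abelian image. If $\sigma_k\to\sigma$ and $a_k\sigma_ka_k^{-1}\to\sigma$, then $a_k\to1$. Hence the element conjugating one non-abelian representation to another is unique and depends continuously on them.
\end{lemma}

\begin{proof}
Represent $a_k$ by matrices of norm $1$. Any limit $a$ commutes with $\sigma$ up to sign. If $a$ had rank one, its kernel and image would be invariant lines. Then $\sigma$ would be diagonal if these lines differ and unipotent if they agree, hence abelian. So $a\in G$, and $a=1$ because non-trivial elements of $G$ have abelian centralizers.
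\end{proof}

At a collision, one disk of the link has at least two cone points. A shortest segment between distinct cone points gives two rotations with different centers, so the group of the link has non-abelian holonomy. For $\rho\in\cR$ near the holonomy of a spacetime, its fixed point $P_\rho$ is therefore unique and continuous in $\rho$.

\section{Stereographic pictures}

\subsection{The left and right metrics}

Let $u$ be a unit future time-like vector field along $S^*$, where $S$ is a slice. The developed geodesics tangent to $u$ define equivariant maps $f_l,f_r:\widetilde{S^*}\to\HH^2$ with
\begin{equation}\label{eq:field}
f_l=\dev\cdot f_r~.
\end{equation}
Conversely, any equivariant pair satisfying (\ref{eq:field}) defines such a field. The field is {\bf transverse} if $f_l$ and $f_r$ develop hyperbolic metrics $\mu_l,\mu_r$ on the oriented surface $S$, with cone angles $\theta_e$ at $S\cap T$. These are the left and right metrics of \cite[section 7]{bbs}, whose two flat connections are the two trivializations of $TG$ by translations.

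We consider cone metrics up to isotopy, that is, as points of Teichm\"uller space, with smooth convergence away from the cone points.

\subsection{The graph of interactions}\label{ssc:graph}

Fix an $m$-spacetime $\mu_0$ with holonomy $\rho_0$. Perturb its time function so that it separates the collisions, and number them $1,\dots,n$ in order. Surround each collision $p$ by a small cylinder $C_p$, with space-like lids and a time-like side disjoint from $T$ (Lemma \ref{lm:link}), so that the intervals $\tau(C_p)$ are disjoint. Outside these cylinders choose a time-like vector field tangent to their sides and to the particles.

Its flow shows that a slice is determined, up to isotopy of $(M,T)$, by the set $I$ of collisions in its past. These sets are the vertices of the {\bf graph of interactions} $X$, and the edges of $X$ are the pairs $I\subset I\cup\{p\}$. The levels of $\tau$ give the vertices $I_j=\{1,\dots,j\}$, $0\leq j\leq n$. The set of vertices is closed under union and intersection, as one sees by rounding the upper and lower envelopes of two slices.

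Let $S_-,S_+$ be slices separated by the single collision $p$. The flow gives decompositions $S_\pm=A\cup D_\pm$, where $D_\pm$ flows to a lid of $C_p$ and is identified with the disk of the same name in the link. The regular part of the region between the slices retracts onto $A^*\cup D_-^*\cup D_+^*$, three surfaces glued along one circle. The last two form the punctured link.

\subsection{The geometric data}

\begin{defi}\label{df:data}
A point of $\cD(X)$ is a pair of hyperbolic metrics $(\mu_l,\mu_r)$, with cone angles $\theta_e$, on the slice of each vertex of $X$. For each edge of $X$ we require a representation $\pi_1(A^*\cup D_-^*\cup D_+^*)\to G\times G$ which restricts to the holonomies of the given pairs on $S_-^*$ and $S_+^*$, and whose two components are conjugate on the punctured link. We topologize $\cD(X)$ as a subset of a product of Teichm\"uller spaces.
\end{defi}

The spacetime $\mu_0$ is {\bf good} if every vertex of $X$ is represented by a slice with a transverse field. The left and right metrics then form a point of $\cD(X)$, since the restrictions of $\rho_0$ provide the required representations.

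\begin{theorem}[Barbot--Bonsante--Schlenker]\label{tm:main}
Let $\mu_0\in\Omega$ be good, and let $d_0\in\cD(X)$ be given by any choice of slices and transverse fields. There are neighborhoods $\mathcal U\subset\Omega$ of $\mu_0$ and $\mathcal V\subset\cD(X)$ of $d_0$ with the following properties. Each $\mu\in\mathcal U$ has slices and transverse fields whose left and right metrics form a point $\Phi(\mu)\in\mathcal V$. This point is unique, and $\Phi:\mathcal U\to\mathcal V$ is a homeomorphism.
\end{theorem}

\begin{remark}
As in \cite{bbs}, the graph $X$ is held fixed. The wording differs in two respects, neither of which weakens the result.

(1) In \cite{bbs} the condition on an edge of $X$ is a surgery, expressed by isometries between disks and between their complements. The left and right surgeries must be compatible, as \cite{bbs2} makes explicit. Definition \ref{df:data} keeps only the effect of this on holonomies. The theorem passes to any smaller target containing the values of $\Phi$. Conversely, any subset of the product of Teichm\"uller spaces into which $\Phi$ is a local homeomorphism agrees with $\cD(X)$ near $d_0$.

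(2) In \cite{bbs}, the independence of $\Phi$ from the transverse fields is deduced from the statement that a cone metric is determined by its holonomy. For angles larger than $\pi$ that statement holds only locally \cite[Theorem 1.1]{mondello}. We do not use it, and prove the theorem for every choice of fields.
\end{remark}

The proof compares both spaces with $\overline\cR$. Section 4 realizes every nearby representation, and sections 5 and 6 prove uniqueness on each side.

\section{From a deformation of the holonomy to a deformation of the spacetime}

\begin{prop}\label{pr:exist}
Let $\mu_0$ be any $m$-spacetime, with holonomy $\rho_0$ and with a finite, possibly empty, family of slices carrying transverse fields. For $\rho\in\cR$ near $\rho_0$ there is an $m$-spacetime $\mu_\rho$ with holonomy $\rho$, in which the same surfaces are slices carrying transverse fields. Their left and right metrics are continuous in $\rho$, and are the given ones at $\rho_0$. Moreover $\mu_\rho\to\mu_0$ in $\Omega$ as $\rho\to\rho_0$.
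\end{prop}

\begin{proof}
\emph{Local solutions.} Cover the complement of the collisions by small balls $U_i$, each disjoint from $T$ or meeting it in one unknotted arc. Take a locally finite subordinate partition of unity $(\phi_i)$. We choose them so that:
\begin{itemize}
\item near a collision, they are pulled back from a finite partition of unity on the link which is constant near the cone points;
\item near a particle the $\phi_i$ depend only on $t$, and they are constant near the singular points of the given slices.
\end{itemize}
Let $\tilde U_i$ be a component of the preimage of $U_i^*$ in the universal cover of $M^*$. Choose $(a_i,b_i)\in G\times G$, continuous in $\rho$ and trivial at $\rho_0$, such that
\begin{align}
(a_i,b_i)\,\rho_0(m)&=\rho(m)\,(a_i,b_i) &&\text{if a meridian $m$ preserves $\tilde U_i$,}\label{eq:mer}\\
a_iP_{\rho_0}&=P_\rho b_i &&\text{if $\tilde U_i$ is adjacent to a collision.}\label{eq:col}
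\end{align}
For (\ref{eq:mer}), take the translations of $\HH^2$ which carry the old centers of rotation to the new ones; if there is no meridian, take the identity. Next to a collision, keep $b_i$ and put $a_i=P_\rho b_iP_{\rho_0}^{-1}$. Then (\ref{eq:mer}) still holds, because $\rho^l(m)=P_\rho\rho^r(m)P_\rho^{-1}$. On $\gamma\tilde U_i$ use $\rho(\gamma)(a_i,b_i)\rho_0(\gamma)^{-1}$. This is well defined by (\ref{eq:mer}), and satisfies the same conditions.

\emph{Averaging.} Fix a slab $W$, bounded by levels of $\tau$, with the given slices in its interior. Over $W$, only finitely many elements $a_i^{-1}a_j$ and $b_i^{-1}b_j$ occur on overlaps of supports, up to conjugation by $\rho_0$. They all tend to $1$ as $\rho\to\rho_0$. At each point we can therefore lift the $a_i$ to $SL(2,\R)$ so that all $a_i^{-1}a_j$ have positive trace, uniquely up to a common sign, and likewise the $b_i$. The matrices
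$$ a=\sum\phi_ia_i~,\qquad b=\sum\phi_ib_i $$
have positive determinant and define smooth maps to $G$. These maps tend to $1$ smoothly on compact sets, and $(a,b)(\gamma x)=\rho(\gamma)(a,b)(x)\rho_0(\gamma)^{-1}$. Hence
\begin{equation}\label{eq:main}
\dev_\rho=a\,\dev\,b^{-1}~,\qquad f_{l,\rho}=af_l~,\qquad f_{r,\rho}=bf_r
\end{equation}
are $\rho$-equivariant, and they satisfy (\ref{eq:field}). Let $\mu_\rho$ be the pull-back of the AdS metric by $\dev_\rho$.

\emph{Local models.} On a compact part of $W^*$, the map $\dev_\rho$ is $C^1$-close to $\dev$, so it is a local diffeomorphism.

Near a particle, $(a,b)$ depends only on $t$ and conjugates $\rho_0(m)$ to $\rho(m)$. It is thus a constant times a path in the centralizer $SO(2)\times SO(2)$ of $\rho_0(m)$, which acts by translations in $\varphi$ and $t$. So $\mu_\rho$ is the pull-back of $\mu_0$ by
\begin{equation}\label{eq:edge}
(r,\varphi,t)\mapsto(r,\ \varphi+\beta_1(t),\ t+\beta_2(t))~,
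\end{equation}
with $\beta_1,\beta_2$ small in $C^1$. This is again a particle of the same angle.

Near a collision, $(a,b)$ is constant along rays, and $aP_{\rho_0}=P_\rho b$ because (\ref{eq:col}) is linear. So $\dev_\rho$ carries the dilations of the cone to the dilations centered at $P_\rho$, and it is enough to look at the link. There the structure is unchanged near the cone points and slightly perturbed on the compact remainder. The two circles of null rays persist by transversality. This is again a collision.

\emph{Causality.} These descriptions show that $\mu_\rho\to\mu_0$ uniformly on $W^*$ in the charts of section 2. So (\ref{eq:steep}) holds on $W$ for $\mu_\rho$, up to a factor $2$, and every inextendible causal curve of $W$ runs from its bottom to its top. The given slices remain space-like, since the metric is unchanged near their singular points. They separate $W$, so they remain slices. The maps $f_{l,\rho},f_{r,\rho}$ are local diffeomorphisms which differ from $f_l,f_r$ by constant isometries near the cone points. They therefore define transverse fields, whose metrics are continuous in $\rho$.

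Finally extend $(W,\mu_\rho)$ to an $m$-spacetime. On any larger slab, (\ref{eq:main}) applies once $\rho$ is close enough to $\rho_0$, and gives the same point of $\Omega$ by uniqueness of the extension. Hence $\mu_\rho\to\mu_0$.
\end{proof}

\section{From the geometric data to the holonomy}

From now on $\mu_0$ and $d_0$ are as in Theorem \ref{tm:main}.

\subsection{Nearby structures with the same holonomy}

\begin{lemma}\label{lm:agree}
Let two sequences of hyperbolic, or AdS, metrics converge to the same metric, whose holonomy has non-abelian components. Suppose that their $k$-th terms have conjugate holonomies. After compactly supported isotopies of the first sequence, the $k$-th terms coincide on compact sets which exhaust the manifold.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:conj} there are developing maps $\dev_k,\dev'_k$ with the same holonomy and the same limit. Over a given compact set, $\dev_k^{-1}\circ\dev'_k$ has a branch which descends to the manifold and tends to the identity. Cut it off to a diffeomorphism close to the identity, and let the compact set grow slowly with $k$.
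\end{proof}

\begin{lemma}\label{lm:disk}
Let $\Delta$ be a compact hyperbolic disk with one interior cone point $o$, of angle less than $2\pi$. If $\partial\Delta$ develops at constant distance $\epsilon$ from the center of its holonomy, then $\Delta$ is the ball of radius $\epsilon$ in a hyperbolic cone.
\end{lemma}

\begin{proof}
Along a geodesic from $o$, the developed distance to the center is the arc length. So the geodesic never returns to $o$, and it reaches $\partial\Delta$ exactly at length $\epsilon$. The exponential map from the ball to $\Delta$ is then a covering, hence an isometry.
\end{proof}

\begin{lemma}\label{lm:surface}
Near a cone metric with non-abelian holonomy, a metric with the same angles is determined by the conjugacy class of its holonomy.
\end{lemma}

\begin{proof}
Given two sequences as in Lemma \ref{lm:agree}, we may assume that their terms agree outside small disks around the cone points, bounded by round circles. By Lemma \ref{lm:disk}, the identity extends to an isometry across these disks. This isometry is isotopic to the identity.
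\end{proof}

\subsection{Gluing the holonomies of the slices}

\begin{lemma}\label{lm:nonab}
Let $S$ be a slice of $\mu_0$ with a transverse field. Let $A$ be the complement in $S$ of some disjoint disks $D_\pm$ coming from collisions, possibly none. Then $\rho_0^l$ and $\rho_0^r$ are non-abelian on $\pi_1(A^*)$.
\end{lemma}

\begin{proof}
Apply (\ref{eq:euler}) to the left or right metric on $S$ minus a small regular disk, whose boundary frame has holonomy $z^{-1}$. Choose the handles in $A$, and number consecutively the meridians of each disk. If the holonomy of $A^*$ is abelian, it lies in a one-parameter subgroup and the commutators are trivial in $\tilde G$. So $z^{2g-2}$ is the product of the $m_i$ of $A$ and of the rotations $c$ of the disks. These commute, so their angles add. Lemma \ref{lm:link} gives $2\pi(2g-2)+\sum_S\kappa_i\leq0$. By Gauss--Bonnet the left side is the area of $S$, a contradiction.
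\end{proof}

\begin{prop}\label{pr:data}
On a neighborhood of $d_0$ in $\cD(X)$ there is a continuous injective map $H$ to $\overline\cR$, which sends the data of any spacetime to its holonomy.
\end{prop}

\begin{proof}
Let $S_j$ be the slice of $I_j$, and let $A_j$ be the part common to $S_{j-1}$ and $S_j$. By section \ref{ssc:graph} and van Kampen's theorem, $\pi_1(M^*)$ is the amalgam of the groups $\pi_1(S_j^*)$ along the $\pi_1(A_j^*)$. For $d$ near $d_0$, the holonomies on $S_{j-1}^*$ and $S_j^*$ are conjugate on $A_j^*$. By Lemmas \ref{lm:nonab} and \ref{lm:conj}, the conjugating element is unique and continuous in $d$. So they glue to a unique conjugacy class $H(d)$, continuous in $d$. By uniqueness it restricts to the representations of Definition \ref{df:data}, so it lies in $\overline\cR$.

Suppose $H(d)=H(d')$. We show that $d$ and $d'$ have the same holonomy at each vertex $I$, by induction on the number of pairs $i<j$ with $i\notin I$ and $j\in I$. If there is none, $I$ is some $I_j$. Otherwise let $p$ be the first collision not in $I$ and $q$ the last one in $I$, so that $p<q$. Then
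$$ I\cup\{p\}=I\cup I_p\qquad\text{and}\qquad I\setminus\{q\}=I\cap I_{q-1} $$
are vertices with fewer such pairs. So the holonomies of $d$ and $d'$ on the slice of $I$ are conjugate off the disk $D_-$ of $p$, and also off the disk $D_+$ of $q$. These disks are disjoint, since no flow line runs from $C_q$ to $C_p$. By Lemma \ref{lm:nonab} the two conjugating elements agree, which completes the induction. Lemma \ref{lm:surface} now gives $d=d'$.
\end{proof}

\section{The holonomy determines the spacetime (locally)}

\begin{prop}\label{pr:unique}
The map $\hol$ is injective near $\mu_0$.
\end{prop}

Let $\mu_k\to\mu_0$ in $\Omega$, with holonomies represented by $\rho_k\to\rho_0$. It is enough to show that $\mu_k$ is equivalent to $\mu_{\rho_k}$ for large $k$. Write $\mu=\mu_k$ and $\nu=\mu_{\rho_k}$, and let $\tau$ now be a time function of $\mu$. By Lemma \ref{lm:agree} we may assume that \emph{$\mu=\nu$ on any given compact subset of $M^*$, for large $k$}. We must extend this identification up to $T$, where nothing is yet known about $\mu$. To do so we enclose each singular point in a compact region and flow radially inward.

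\subsection{Enclosing a singular point}

Let $x\in T$. Near $x$, the metric $\nu$ has the same rays as $\mu_0$, and equals $\mu_0$ on a conical neighborhood of the edges. (If $x$ is not a collision, first change coordinates by (\ref{eq:edge}), which tends to the identity.) Let $F_\pm$ be the disk $D_\pm$ of Lemma \ref{lm:link}, minus small round disks around its cone points.

Over $D_\pm$, the metric $\mu_0$ is $-ds^2+\sin^2s\,h$, where $h$ is the hyperbolic metric of the link. This is conformal to $-d\lambda^2+h$, with $\lambda=\log\tan(s/2)$. Choose a point $y_\pm$ over $\partial D_\pm$, close to $x$, and put
$$ K_\pm=F_\pm\times[\lambda(y_\pm)-L,\lambda(y_\pm)+L]~,\qquad L>\operatorname{diam}F_\pm~. $$
Within $K_\pm$, each radial segment runs from the past of $y_\pm$ to its future. Prolong the sides $\partial D_\pm$ of $K_\pm$ towards $x$, and join them by a thin neck $\{r=\eta\}$ of $\cP_\alpha$. This gives an hourglass $Y\subset M^*$ around $x$, an annulus ruled by broken time-like curves.

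The sets $Y$ and $K_\pm$ are compact and independent of $k$, so $\mu=\nu$ near them and the curves just described are time-like for $\mu$. Put $\tau_\pm(x)=\tau(y_\pm)$, and perturb $\tau$ so that these two levels contain no collision. Each level between them cuts $Y$ in a simple closed curve. This curve is contractible in $M$, so it bounds a disk $\Delta$ in its level. If $g=0$, take the disk on the inner side of $Y$.

We claim that \emph{$\Delta$ is on the inner side, and meets exactly the world lines through $x$}. Close $\Delta$ up with a disk spanning $Y$ near $x$. The resulting sphere has the same intersection number $j$ with all world lines $\ell$, so
$$ \pm\#(\ell\cap\Delta)=\#(\ell\cap\{x\})+j~, $$
with the sign $+$ for the inner side. If $g>0$ then $\pi_2(M)=0$, so $j=0$ and the sign is $+$. If $g=0$, a world line through $x$ gives $j\leq0$. If $j$ were negative, $\Delta$ would miss $T$, whereas $\partial\Delta$ has non-trivial holonomy by Lemma \ref{lm:link}. This proves the claim.

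The disks $\Delta$ sweep out a compact solid cylinder $Q_x$, bounded by part of $Y$ and two caps $\Delta_\pm$. The cap $\Delta_\pm$ crosses $K_\pm$ in a graph over $F_\pm$. The rest of the caps consists of disks, which we call {\bf holes}, one for each cone point in the link of $x$. Each hole meets $T$, since its boundary has non-trivial holonomy.

\subsection{Flowing to the fixed point}

Let $P$ be the developed image of $x$ for $\nu$, and develop $\mu$ so that it agrees with $\nu$ along $Y$.

\begin{lemma}\label{lm:flow}
Suppose that the $\mu$-holonomy of $Q_x^*$ fixes $P$. Then there is an interior point $x'$ of $Q_x$, developing to $P$, whose rays all reach $\partial Q_x$ and cover it. Distinct points of the caps lie on distinct time-like rays.
\end{lemma}

\begin{proof}
Lift to $AdS_3$ and consider $f(w)=-\langle w,P\rangle$ and the radial field $\xi(w)=P-f(w)w$. They satisfy
$$ \langle\xi,\xi\rangle=f^2-1~,\qquad df(\xi)=1-f^2~,\qquad \nabla f=-\xi~. $$
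The group $\pi_1(Q_x^*)$ is generated by meridians, whose axes contain $P$. So $f$ and $\xi$ are well defined on $Q_x$. The field is tangent to the particles. It vanishes at any collision, since the group of a link has only one fixed point in $G$.

On the boundary of a cap we have $|f|<1$. Suppose that $|f|$ had an interior maximum at least $1$ on the cap. If $\xi\neq0$ there, the point is regular and $\xi$ is a non-time-like normal to a space-like surface, which is impossible. If $\xi=0$, the point develops to $\pm P$, and $|f|>1$ at nearby points of the cap, again a contradiction. So $|f|<1$ on the caps. Thus $\xi$ is time-like on them, and points into $Q_x$ by connectedness. It also points inward along the neck of $Y$, and is tangent to the rest of $Y$.

The forward orbit of a point of $\partial Q_x$ therefore stays in $Q_x$, and $f\to1$ along it. On its limit set $\xi$ is null or zero. A null orbit in a compact set converges, by (\ref{eq:steep}), so the limit set contains a zero of $\xi$. This zero develops to $P$ and is a sink, so the orbit converges to it. As $\partial Q_x$ is connected, all these orbits converge to the same point $x'$. They form a sphere, namely $\partial Q_x$ with the radial segments of $Y$ collapsed. This sphere injects continuously into the link of $x'$, so it is the whole link.
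\end{proof}

\begin{lemma}\label{lm:local}
Each $x\in T$ has a neighborhood $B_x$ such that, for large $k$, there is an isometric embedding $\psi_x:(B_x,\nu)\to(M,\mu)$. It fixes $x$ if $x$ is a collision, and otherwise sends $x$ into its own edge. It is the identity on any given compact subset of $B_x^*$, for large $k$.
\end{lemma}

\begin{proof}
Choose hourglasses at $x$ and at all collisions. Take them so small that, whenever $q$ follows $p$ along an edge, a time-like curve of $M^*$ runs from $y_+(p)$ to $y_-(q)$. Then $\tau_+(p)<\tau_-(q)$. We first show that
\begin{equation}\label{eq:ontime}
\tau_-(p)<\tau(p)<\tau_+(p)\qquad\text{for every collision }p~.
\end{equation}
Suppose that $\tau(p)<\tau_-(p)$, and choose such a $p$ which is last for the orientation of $T$. Its outgoing edges then cross all the levels from $\tau_-(p)$ to $\tau_+(p)$. By the claim above, $Q_p\cap T$ consists of one arc of each of them. So each upper hole contains exactly one singular point, and $Q_p^*$ retracts onto the graph over $F_+$, whose holonomy fixes $P$. Lemma \ref{lm:flow} gives a point of $Q_p$ with a singular ray through each hole, hence with at least three singular rays. But $Q_p$ contains no collision. This contradiction, and its time reverse, prove (\ref{eq:ontime}).

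It follows that $Q_x\cap T$ is a star centered at $x$ if $x$ is a collision, and an arc of the edge of $x$ otherwise. In both cases each hole contains exactly one singular point. Since $Q_x^*$ is a product above and below the level of the possible collision, its fundamental group is generated by the graphs over $F_-$ and $F_+$, joined along $Y$. So Lemma \ref{lm:flow} applies, and $x'=x$ if $x$ is a collision.

Match the $\nu$-ray of $x$ and the $\mu$-ray of $x'$ through each point of $\partial Q_x$ outside the holes. They have the same development. By Lemma \ref{lm:disk}, applied to the holes in the link of $x'$, this matching extends to an isomorphism of the links, and hence to an isometry $\psi_x$ of the cones.

This isometry is defined on a neighborhood $B_x$ independent of $k$. Indeed the rays of $x'$ run up to $\partial Q_x$, and $\lambda$ is uniformly bounded below on the holes, being $1$-Lipschitz on a space-like graph. Along the rays through the neck, $\psi_x$ is the identity for as long as $\mu=\nu$. Analytic continuation in the connected set $B_x^*$ gives the last assertion.
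\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:unique}]
Choose a compact $K\subset M^*$ such that $M^*\setminus K$ is a collar $\partial K\times(0,\infty)$, and a slab $W$ containing $K$. Cover $W\cap T$ by finitely many sets relatively compact in the $B_x$. For large $k$, analytic continuation shows that the $\psi_x$ fit together with the identity. They give a local isometry $\psi:(W,\nu)\to(M,\mu)$ which fixes $K$ and the collisions.

Let $S$ be a boundary component of $W$. Causal curves cross the immersed space-like surface $\psi(S)$ positively, and a world line crosses it once. All inextendible causal curves have the same intersection number with it, so each crosses it once, counting multiplicity. Hence $\psi(S)$ is an embedded slice. Lifting time-like curves through $\psi$ now shows that $\psi$ maps $W$ bijectively onto the slab between the two image slices.

By maximality, $\psi$ extends to an isometry of $m$-spacetimes. It is the identity on $K$, so pushing its support to infinity along the collar gives an isotopy to the identity on $M^*$.
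\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

The map $\hol$ is continuous. It is open by Proposition \ref{pr:exist}, applied at each point of $\Omega$, and injective near $\mu_0$ by Proposition \ref{pr:unique}. So it is a homeomorphism from a neighborhood $\mathcal U$ of $\mu_0$ onto a neighborhood of $[\rho_0]$, with inverse $[\rho]\mapsto\mu_\rho$.

Let $d_\rho\in\cD(X)$ be the data of $\mu_\rho$ given by Proposition \ref{pr:exist}. It is continuous in $\rho$, and $H(d_\rho)=[\rho]$. Since $H$ is continuous and injective, it too is a homeomorphism from a neighborhood $\mathcal V$ of $d_0$ onto a neighborhood of $[\rho_0]$, with inverse $[\rho]\mapsto d_\rho$.

Shrink $\mathcal U$ and $\mathcal V$ so that they have the same image. Every $\mu\in\mathcal U$ then has data in $\mathcal V$, and any such data $d$ satisfies $H(d)=\hol(\mu)$. So $\Phi=H^{-1}\circ\hol$ is well defined and is a homeomorphism. \qed

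\end{document}
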